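\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{PSPACE-Completeness of Sliding Dominoes\\ with Two Empty Cells in a Box of Constant Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hearn and Demaine proved that it is PSPACE-hard to decide whether a given piece of a sliding-block puzzle can be moved, even if all pieces are dominoes. Their puzzles have an unbounded number of empty cells. We show that two empty cells suffice, and that the box may also have constant height. There are no fixed blocks and no restrictions on the direction of motion. The number two is optimal: the problem is in P with at most one empty cell, and PSPACE-complete with exactly $k$ empty cells for every $k\ge2$. The same dichotomy holds for the Warehouseman's Problem, and the hardness results remain true when the dominoes may translate and rotate continuously.
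\end{abstract}

\section{Introduction}

\paragraph{Sliding Blocks with Little Room.}
A rectangular box is partly filled with dominoes, placed on the unit grid. A move slides one domino by one unit, lengthwise or sideways, into empty space. \emph{Sliding Blocks} asks whether a given domino can ever be moved. The \emph{Warehouseman's Problem} asks whether a given configuration can be reached. Traditional puzzles, such as the Donkey Puzzle, leave only two cells empty. The hardness constructions we know for dominoes, on the other hand, supply each gadget with empty cells of its own.

We determine how many empty cells are needed. With at most one, both problems are in P. With exactly $k$, for any fixed $k\ge 2$, both are PSPACE-complete, even in a box whose height is an absolute constant (Theorem~\ref{thm:all}).

\paragraph{Earlier Work.}
Hopcroft, Schwartz, and Sharir \cite{HSS} proved the Warehouseman's Problem PSPACE-hard using rectangles of unbounded size. Hearn and Demaine \cite{HD} introduced Nondeterministic Constraint Logic (NCL) and proved both problems hard for dominoes. Van der Zanden \cite{Z} showed that NCL is hard at bounded bandwidth, and deduced that Rush Hour is hard on boards of constant height. Neither reduction bounds the number of empty cells. Tromp and Cilibrasi \cite{TC} asked what effect such a bound has on $1\times1$ Rush Hour. Brunner et al.\ \cite{B}, building on De Biasi and Ophelders \cite{DO}, proved that puzzle hard with one empty cell when fixed blocks are allowed. From these last two papers we take the idea of treating the empty space as an agent that visits the gadgets.

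\paragraph{Hardness Framework.}
Our difficulty is that a box full of dominoes has no true walls. A single empty cell can travel far into a packed region, along a tree. This tree comes from Temperley's bijection \cite{Te}, and was used to study a single vacancy by Bouttier et al.\ \cite{BBGJ}. Two empty cells can separate, follow their trees, and meet again behind an intended barrier. We therefore design the trees themselves, so that the empty cells can meet only where we want them to. To realize the design we use Thurston's height functions \cite{Th} and their relation to the winding of tree branches \cite{KPW}.

\paragraph{Roadmap.}
Section~\ref{sec:model} describes how two empty cells move. Section~\ref{sec:hard} gives the reduction. Section~\ref{sec:ext} treats other numbers of empty cells and continuous motion.

\section{Dominoes with Two Holes}\label{sec:model}

\subsection{Flows}

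Cells have integer coordinates $(x,y)$, with $y$ increasing northward. An empty cell is a \emph{hole}. The \emph{class} of a cell is $(x,y)\bmod 2$. The cell is \emph{black} if $x+y$ is even, and \emph{white} otherwise. For even $x$, \emph{slot} $(x,y)$ consists of the cells $(x,y)$ and $(x+1,y)$. A domino that fills a slot is \emph{aligned}. Two vertical dominoes that fill two slots form a \emph{square}. A configuration with two holes is \emph{paired} if the holes form a slot, which we call \emph{the pair}.

Suppose a domino covers $c$ and $c+u$. Then $c+2u$ is the \emph{successor} of $c$; if it is a hole, the domino can slide into it, and the hole jumps to $c$. The \emph{flow} from $c$ is the path of repeated successors. It stays in one class, and stops when it reaches a hole or leaves the box. The \emph{tree} of a hole is the set of cells whose flow ends there. A paired configuration has a black tree and a white tree.

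Let $T$ be paired, with left hole $l$ and right hole $r$. A \emph{split} of $T$ consists of flows $P$ to $l$ and $Q$ to $r$, possibly of length zero, that use no common domino. Sliding along both gives a configuration $T[P,Q]$, whose holes are the starting cells of $P$ and $Q$.

\begin{lem}\label{lem:parity}
A tiling without holes has no closed flow. If the flows of a split start at horizontally adjacent cells $p$ and $q$, then $q$ is to the right of $p$, so these cells form a slot.
\end{lem}

\begin{proof}
By Pick's formula, a simple closed path through $L$ cell centers with area $A$ encloses $A-L/2+1$ cells. For a closed flow, $A$ and $L$ are multiples of $4$. It therefore encloses an odd number of cells, which cannot be tiled.

For a nontrivial split, close up $P$ and $Q$ with the segments $pq$ and $lr$. All vertical sides have even length, so $A$ is even. The enclosed cells are tiled and $L=2|P|+2|Q|+2$, so $|P|+|Q|$ is even. But the length of a flow has the parity of half the change in $x+y$. Hence $|P|+|Q|$ would be odd if $q$ were to the left of $p$.
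\end{proof}

A \emph{walk} exchanges the pair with an aligned domino in a neighboring slot. This takes one sideways move or two lengthwise moves. A \emph{meeting} is a nontrivial split whose starting cells form a slot. A slot is \emph{common} if $P$ visits its left cell and $Q$ visits its right cell. A meeting is \emph{minimal} if its only common slots are the starting slot and the pair.

\begin{lem}\label{lem:normal}
Let $\mathcal N$ be a set of paired configurations closed under walks and minimal meetings. Every configuration reachable from $\mathcal N$ equals $T[P,Q]$ for some split of some $T\in\mathcal N$. If its holes are adjacent, it belongs to $\mathcal N$.
\end{lem}

\begin{proof}
Write a configuration as $T[P,Q]$ with $|P|+|Q|$ least. Then the pair is the only common slot, since otherwise we could first perform a minimal meeting. By Lemma~\ref{lem:parity}, $l$ and $r$ are the only adjacent cells visited by $P$ and $Q$ respectively. This proves the last assertion. It remains to show that one more move preserves the form $T[P,Q]$.

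A sideways move needs adjacent holes, so it is a walk. Suppose a domino slides lengthwise into the start $p$ of $P$. If neither flow has moved it, the move extends $P$. If $P$ has moved it, the move shortens $P$. If $Q$ has moved it, it is horizontal and $Q$ visits a cell adjacent to $p$. Then $p=l$, and the domino was originally in the slot to the right of the pair. The result is obtained from $T$ by walking right and sliding the rest of $Q$. The other hole is symmetric.
\end{proof}

\subsection{Heights}

A \emph{height function} $h$ on a connected union of dominoes assigns integers to its grid vertices. It increases by $1$ along each unit edge of a domino's boundary, traversed with a black cell on the left. Once one value is fixed, the residues modulo $4$ depend only on position. The height of a domino is the mean of $h$ at its four corners. Two rules follow directly.

\begin{itemize}
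\item Along a black flow, the domino height increases by $1$ at each left turn, decreases by $1$ at each right turn, and is otherwise constant. For a white flow the signs are reversed.
\item Let one horizontal domino rest on another. If they occupy the same columns, their heights are equal. Otherwise the upper height minus the lower is $-2$ if their left cells are black, and $2$ if they are white.
\end{itemize}

The next lemma is a form of the standard extension argument for height functions \cite{Th,PST}.

\begin{lem}\label{lem:fill}
Let $S$ be a connected union of disjoint dominoes with a height function satisfying $|h|\le M$. Suppose any two vertices of $S$ at $\ell_\infty$-distance at most $M$ lie in a connected set of its dominoes that extends to a tiling of the plane. Then $S$ extends to a tiling of the plane.
\end{lem}

\begin{proof}
Let $\alpha(u,v)$ be the largest height difference from $u$ to $v$ in any tiling of the plane. Then $\alpha(u,\cdot)$ is itself the height function of a tiling, and $\alpha(u,v)\ge2\|u-v\|_\infty-1$ \cite[Section 2]{PST}. The hypotheses give $h(v)-h(u)\le\alpha(u,v)$ throughout $S$. Thus $g(v)=\min_{u\in S}\,(h(u)+\alpha(u,v))$ extends $h$. Height functions of tilings are exactly the integer functions that change by $1$ or $-3$ along every edge with a black cell on its left. This property is preserved by taking a minimum of functions that agree modulo $4$. So $g$ defines the required tiling.
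\end{proof}

A finite union of dominoes that meets every row in an interval always extends: complete each row with horizontal dominoes. The same holds for columns. We call such unions \emph{convex}.

\section{PSPACE-completeness}\label{sec:hard}

\subsection{Guarded Variables}

An NCL configuration orients the edges of a cubic graph so that each vertex has incoming weight at least $2$. The weights at a vertex are $1,1,2$ or $2,2,2$. A move reverses one edge, keeping the configuration legal. Van der Zanden \cite{Z} proved that, for some constant $c$, it is PSPACE-complete to decide whether a given edge $e^*$ can be reversed, even at bandwidth at most $c$. Let $v^*$ be the initial tail of $e^*$. A vertex ordering of bandwidth $c$ can be found in polynomial time \cite{Sa}. From it we number the edges so that adjacent edges differ by at most a constant integer $\beta$.

We translate this instance into Boolean variables, each of which may be changed whenever a formula, its \emph{guard}, is true.

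\begin{itemize}
\item For each edge $e$ and endpoint $v$ there is a white variable $p_{e,v}$, initially $0$. Its guard is ``$e$ points to $v$.''
\item For each edge $e=uv$ there is a black variable $x_e$, giving its direction. Its guard requires $p_{e,u}=p_{e,v}=0$. It also requires, at each endpoint $w$, that the other edges $f$ with $p_{f,w}=1$ have total weight at least $2$.
\item One more black variable $z$ has the guard $p_{e^*,v^*}=1$.
\end{itemize}

\begin{lem}\label{lem:logic}
If $e^*$ can be reversed, the guard of $z$ can be made true. Otherwise, neither that guard nor the guard of $p_{e^*,v^*}$ is ever true.
\end{lem}

\begin{proof}
Whenever $p_{e,v}=1$, the edge $e$ points to $v$. Hence every change of an $x_e$ is a legal NCL move. Conversely, to make a legal reversal of $e$, set $p_{f,w}=1$ for the other edges $f$ pointing to its endpoints $w$, change $x_e$, and reset these variables.
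\end{proof}

Arrange the variables on a line. If $e$ has number $i$, put $x_e$ at position $i$ and its two white variables just after position $i+\beta$. Put $z$ immediately before $p_{e^*,v^*}$. Each guard is now a monotone formula of bounded size in literals of the opposite color. Black guards look a bounded distance to the right, and white guards a bounded distance to the left.

\subsection{Gadgets}

\paragraph{Reduction.}
The pair travels along a \emph{corridor} at the top of the box. Below the corridor hangs one \emph{unit} for each variable, in the order just chosen. A unit consists of a \emph{gate} followed by a \emph{seesaw}. The seesaw stores the value of the variable. To pass the gate, one hole must traverse a flow that returns only if the guard is true.

We describe black units. White units are their images under $x\mapsto1-x$, which exchanges the colors, and everything we say has a mirrored version. In the figures, each cell carries an arrow pointing to the other half of its domino. Its successor is thus two steps along the arrow. Dots mark aligned dominoes among which the pair is meant to walk.

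\begin{figure}[tbp]
\small
\begin{verbatim}
    -4 -3 -2 -1  0  1  2  3  4  5  6  7
 17  <  >  <  >  <  >  <  >  <  >  <  >
 16  .  .  .  .  .  .  .  .  .  .  .  .
 15  .  .  .  .  .  .  .  .  .  .  .  .
 14  <  v  .  .  v  >  <  >  <  >  <  >
 13  v  ^  .  .  ^  v  >  <  >  <  >  <
 12  ^  v  .  .  v  ^
 11  v  ^  .  .  ^  v
 10  ^  v  .  .  v  ^
  9  v  ^  .  .  ^  >  <  >  <  >  <  >                 0  1  2  3  4  5  6  7
  8  ^  v  .  .  v  >  <  >  <  >  <  >              8  >  <  >  <  >  <  v  >
  7  v  ^  .  .  ^  v  >  <  >  <  v  >              7  v  v  >  <  >  <  ^  >
  6  ^  v  .  .  v  ^  >  <  v  v  ^  >  return      6  ^  ^  v  >  <  v  >  <
  5  v  ^  .  .  ^  v  v  v  ^  ^  >  <              5  v  v  ^  v  v  ^  >  <
  4  ^  v  .  .  v  ^  ^  ^  >  <  >  <  source      4  ^  ^  v  ^  ^  >  <  >
  3  v  ^  .  .  ^  v  v  >  <  >  <  >              3  v  v  ^  >  <  >  <  >
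  2  ^  v  .  .  v  ^  ^  v  .  .  .  .              2  ^  ^  .  .  .  .  .  .
  1  v  ^  .  .  ^  >  <  ^  .  .  .  .              1  v  >  <  v  .  .  .  .
  0  ^  v  .  .  .  .  .  .  v  >  <  >              0  ^  >  <  ^  v  >  <  >
 -1  v  ^  .  .  .  .  .  .  ^  v  >  <
 -2  ^  >  <  >  <  >  <  >  <  ^  v
 -3  >  <  >  <  >  <  >  <  >  <  ^
\end{verbatim}
\caption{Left: the corridor, a shaft, and a closed black gate. Right: the part that changes when the gate is opened.}\label{fig:gate}
\end{figure}

\begin{figure}[tbp]
\small
\begin{verbatim}
    -4 -3 -2 -1  0  1  2  3  4  5  6  7  8  9 10 11 12 13 14 15 16
 14        >  <  >  <  >  <  >  <  >  <  >  <  >  <  >  <  >  <  >  drain
 13        v  >  <  >  <  >  <  >  <  >  <  >  <  >  <  >  <  >  <
 12        ^  v  .  .  .  .  .  .  v  >  <  >  <  >  <  >  <  >  <
 11        v  ^  v  v  .  .  .  .  ^  >  <  >  <  >  <  >  <  >  <
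 10        ^  v  ^  ^  v  >  <  v  >  <  >  <  >  <  >  <  >  <  >  loop
  9        v  ^  v  v  ^  v  v  ^  >  <  >  <  >  <  >  <  >  <  >  spine
  8        ^  v  ^  ^  v  ^  ^  >  <  >  <  >  <  >  <  >  <  >  <  loop
  7        v  ^  v  v  ^  v  >  <  >  <  >  <  >  <  >  <  >  <  >
  6        ^  v  ^  ^  v  ^  >  <  >  <  >  <  >  <  >  <  >  <  >  drain
  5        v  ^  v  v  ^  v  v  >  <  >  <  >  <  >  <  >  <  v
  4        ^  v  ^  ^  v  ^  ^  v  v  v  .  .  .  .  .  .  v  ^
  3        v  ^  v  v  ^  >  <  ^  ^  ^  .  .  .  .  .  .  ^  v
  2        ^  v  ^  ^  .  .  v  v  v  v  v  v  v  >  <  v  v  ^
  1  <  >  <  ^  v  >  <  v  ^  ^  ^  ^  ^  ^  ^  v  v  ^  ^  v
  0  .  .  .  .  ^  >  <  ^  .  .  .  .  v  >  <  ^  ^  v  v  ^
 -1  .  .  .  .  .  .  .  .  .  .  .  .  ^  v  v  v  v  ^  ^  v
 -2  <  >  <  >  <  >  <  >  <  >  <  >  <  ^  ^  ^  ^  v  v  ^
 -3  >  <  >  <  >  <  >  <  >  <  >  <  >  <  v  v  v  ^  ^  v
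 -4  >  <  >  <  >  <  >  <  >  <  >  <  >  <  ^  ^  ^  v  v  ^     fence
 -5  >  <  >  <  >  <  >  <  >  <  >  <  >  <  v  v  v  ^  ^  v     loop
 -6  >  <  >  <  >  <  >  <  >  <  >  <  v  v  ^  ^  ^  v  v  ^     spine
 -7  <  >  <  >  <  >  <  >  <  >  <  v  ^  ^  >  <  v  ^  ^  v     loop
 -8  <  >  <  >  <  >  <  >  <  >  <  ^  >  <  >  <  ^  v  v  ^
 -9  <  >  <  >  <  >  <  >  <  >  <  >  <  >  <  >  <  ^  ^  v
-10  <  >  <  >  <  >  <  >  <  >  <  >  <  >  <  >  <  >  <  ^     fence
\end{verbatim}
\caption{A black seesaw, with its upper tooth open and its lower tooth closed. Rows $6$ to $14$ continue east, and rows $-10$ to $1$ continue west.}\label{fig:seesaw}
\end{figure}

\paragraph{Corridor and Gate.}
Rows $13$--$17$ of Figure~\ref{fig:gate} form the corridor, and row $17$ is the top row of the box. At each end, one vertical domino closes rows $15$ and $16$, and two more in the next column outward close rows $14$--$17$. The dotted \emph{shaft} can be lengthened by repeating rows $11$ and $12$; we keep the row names regardless.

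The three dominoes meeting row $1$ in columns $0$--$3$ form a closed \emph{tooth}. Suppose the pair is in slot $(0,0)$ or $(2,0)$, and the flow from $(2,2)$ comes back to $(0,0)$. Sliding the flows from $(2,2)$ and $(3,2)$ then \emph{opens} the tooth. The pair arrives in slot $(2,2)$, and a $4\times2$ \emph{plug} of four dominoes appears in rows $0$ and $1$. The inverse operation \emph{closes} the tooth.

\paragraph{Seesaw.}
Rows $-1,\dots,3$ of the gate continue as a straight \emph{passage} and become rows $-3,\dots,1$ of Figure~\ref{fig:seesaw}. The seesaw has an upper tooth in columns $0$--$3$ and a lower tooth in columns $10$--$13$. The half-turn
\[\rho(x,y)=(13-x,\,3-y)\]
exchanges them, so the figure displays both states of each. Between them are three stacks of slots: $J$ in columns $4,5$ and rows $-1,\dots,2$; $K$ in columns $6,7$ and rows $-1,\dots,4$; and $L$ in columns $8,9$ and rows $1,\dots,4$.

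The corridor, the shafts, the passages, and all copies of the two figures form the \emph{core}.

\paragraph{Wires and Ribbons.}
A \emph{wire} is a path of dominoes laid out as a flow. Black wires have class $(0,0)$, and white wires have class $(1,0)$. Two wires of the same color may merge.

A \emph{ribbon} has width three. Its \emph{spine} is a tree of flows of one class, directed toward a root. The cells surrounding the spine are tiled as one flow of the same color, the \emph{loop}. Shifting each domino of the loop by one cell reverses its direction.

Each seesaw tooth is the root of a ribbon, whose loop is the flow used to open it. We call the ribbon open or closed along with its tooth. An open upper ribbon will certify the value $1$, and an open lower ribbon the value $0$. A black loop runs counterclockwise when closed, so a white loop runs counterclockwise when open.

A black wire, the \emph{fence}, surrounds the lower ribbon of a black unit. It runs from $(14,2)$ down column $14$, out along row $-10$, around the ribbon, back along row $-4$, and up to $(10,0)$.

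\begin{figure}[tbp]
\small
\begin{verbatim}
(a)  0  1  2  3  4               (b) -1  0  1  2  3  4  5  6
  2  ^  v  v  ^  ^                 5                       v
  1  v  ^  ^  v  v                 4  v  >  <  >  <  >  <  ^
  0  ^  >  <  ^  ^                 3  ^  v  >  <  >  <  v
 -1        v                       2  v  ^  >  <  v  v  ^
 -2        ^                       1  ^  v  v  v  ^  ^  v
                                   0  v  ^  ^  ^  v  v  ^

(c)  0  1  2  3  4  5  6  7      (d) -2 -1  0  1  2  3
  4  <  >  <  >  <  v              0  >  <  >  <  >  <
  3  <  >  <  >  <  ^             -1        v  v
  2  >  <  >  <  v  v             -2        ^  ^
  1  >  <  v  v  ^  ^
  0  >  <  ^  ^  v  v
 -1  <  >  <  v  ^  ^
 -2  <  >  <  ^  v  v
 -3  >  <  >  <  ^  ^
 -4  >  <  >  <  >  <  >  <
\end{verbatim}
\caption{Junctions: (a) switch; (b), (c) half-crossings; (d) wire crossing.}\label{fig:junctions}
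\end{figure}

\paragraph{Junctions.}
Figure~\ref{fig:junctions} shows how a black wire interacts with white objects.

\begin{enumerate}
\item[(a)] A branch of a ribbon comes down in columns $1$--$3$, and a wire arrives from $(2,-2)$. If the loop is counterclockwise, as drawn, the flow takes the left exit, column $0$. If the loop is reversed, $(2,0)$ is joined to $(3,0)$, and the flow takes the right exit, column $4$.
\item[(b)] The spine runs up column $4$, along row $3$, and down column $0$. The loop is counterclockwise. The flow from $(2,0)$ crosses the ribbon and reaches $(6,4)$.
\item[(c)] The spine runs along row $-3$, up column $4$, and along row $3$. The loop is clockwise. The flow from $(0,0)$ crosses the ribbon and reaches $(6,-4)$.
\item[(d)] A black wire from $(0,-2)$ crosses a white wire from $(1,-2)$. They share one domino.
\end{enumerate}

In both (b) and (c), the flow passes from the right side of the ribbon to its left, as seen from the root. We combine them into a crossing that works in both states. Grow a short branch toward the incoming wire, and put a switch at its tip. Send each exit across the ribbon by the half-crossing for its state, and merge the two wires afterward.

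Reflection in a coordinate axis preserves classes and gives crossings in the other direction. Reflection in the diagonal exchanges the two white classes, so the junctions serve both kinds of white ribbon. Every reflection exchanges left with right and clockwise with counterclockwise. Hence \emph{a black switch always takes its left exit exactly when the white ribbon is open}.

\subsection{Layout}

Two \emph{trunk} wires run near the bottom of the box. The black one leaves through the east wall, and the white one through the west wall. The two \emph{drains} of each black seesaw join the black trunk.

In each gap between units, and before the first and after the last, two \emph{separator} wires start southward from adjacent cells directly below row $13$. The left one is white and the right one is black. Each joins the trunk of its color, and we regard it as continuing to the wall.

The source of a black gate feeds a planar network of switches for its guard, with a true exit on the left and a false exit on the right. A literal is one switch, on the corresponding ribbon. For $F\wedge G$, the true exit of $F$ feeds $G$ and the false exits merge. For $F\vee G$, the false exit of $F$ feeds $G$ and the true exits merge. The final true exit leads to the gate's return, and the final false exit to the trunk. The source, network, and return form the gate's \emph{reader}.

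\begin{lem}\label{lem:layout}
In polynomial time we can construct a tiling of a box, with even sides and constant height, that contains the core and all these wires and ribbons. Objects of the same color do not cross, and distinct ribbons are disjoint. Moreover:
\begin{itemize}
\item[$(*)$] The white separator of a gap crosses neither the black separator of that gap, nor the reader or ribbons of any black unit to its right. The mirrored statement also holds.
\end{itemize}
\end{lem}

\begin{proof}
Tile the outside of the box with aligned dominoes of height $0$. The height rules give the following values for a black unit. The dotted dominoes of the corridor and passage have height $4$. The source, both drains, and the incoming end of the fence head east at height $0$. The return and the outgoing end of the fence head west at height $2$. The black separator heads south at height $-1$. The black trunk must meet the east wall at height $0$.

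\emph{Step 1: a diagram with consistent wire heights.}
Give each unit a vertical slab, with the separators on the slab boundaries. For now, leave the switches unattached to their ribbons. Lead the source and return over the seesaw. East of the seesaw, turn everything south, in the following order from west to east: the drain of row $6$, the upper ribbon, the drain of row $14$, the source, and the return. Turn the lower ribbon and its fence south as well. End all ribbons and fences above some horizontal line, and draw the networks below that line, heading south. The true exit of a network turns left twice to go back north.

Measure the direction of a black wire in quarter turns counterclockwise from east, continuously along the wire. In this drawing the measurement agrees at all merges and matches all the heights listed above. In particular, a reader makes two net left turns, and a fence makes two net right turns. Thus the turning rule assigns consistent heights to all black wires. The same holds for white wires.

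\emph{Step 2: attaching the switches.}
Drag each black switch east and then north to a point beside the ribbon it tests, inside the fence if there is one. Choose a path that avoids the core, the trunks, other black switches and merges, and all other ribbons and fences. Push ahead of the switch any black wires that it meets. This is an isotopy, so it creates no black crossings and preserves the consistency of Step~1. Independently, drag the white switches west and north. Overlay the two drawings in general position, and connect each switch to its ribbon by a short branch.

Black objects have moved only eastward across slab boundaries, and white objects only westward. This gives $(*)$. Each drag involves boundedly many slabs, and each slab is involved in boundedly many drags. So the drags can be made in a bounded number of rounds, with disjoint supports in each round, on a grid refined by a constant factor per round. Each slab therefore contains a drawing of bounded complexity, and all heights remain bounded.

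Replace each crossing of two wires by junction (d). Replace each crossing of a wire and a ribbon by the combination of (a), (b), and (c). A wire route through a junction obeys the turning rule in the state in which it is followed. It then does so in both states, because reversing a loop changes no heights on the outline of the ribbon. Ribbons are trees, so their heights are determined without conflict from their roots.

\emph{Step 3: matching the colors.}
Each junction now receives one height from its black object and another from its white object. Their difference is bounded and is a multiple of $4$. Rotate the junction by a half-turn about a cell center, winding its incident strands in a small annulus around it. Classes are preserved, and so are all heights outside the annulus. By the turning rule, one of the two heights increases by $2$ and the other decreases by $2$. A bounded number of half-turns therefore makes them equal. After doing this at every junction, we have a single bounded height function.

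\emph{Step 4: filling the box.}
Make the drawing rectilinear and enlarge it, keeping the figures at their given size. Rows or columns that continue out of a figure do so as straight lines of dominoes, and adjacent lines form a solid bundle. Take each bundle apart from the outside, ending one unused line or turning away one wire or ribbon at a time. Put all figures, bends, branches, merges, and separate strands far apart.

Lengthening straight runs changes no heights. So a sufficiently large constant spacing ensures that any two vertices within the distance $M$ of Lemma~\ref{lem:fill} lie in one local piece. Such a piece is a figure with its straight continuations, a bundle with one member leaving, a bend, a branch, a merge, or a part of the corridor or of the outside with an attached wire. Each of these is connected and convex. By Lemma~\ref{lem:fill}, the rest of the box can be tiled. A bipartite matching algorithm finds a tiling.
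\end{proof}

We will use no information about the dominoes added in Step~4.

When all gates are closed, the flows along drains and separators leave the box, whatever the states of the ribbons. The flow along a reader returns if the open ribbons satisfy its guard, and otherwise leaves the box. Opening a black gate reverses the path followed by its reader. This can disturb white objects that the path meets, but no other black wire or ribbon.

\subsection{Intended Moves}

The \emph{intended moves} are the following operations and their inverses:
\begin{enumerate}
\item a walk;
\item pulling a square vertically into the pair, which moves the pair two rows;
\item opening a tooth;
\item \emph{sinking} a plug: with the pair below the plug in row $-1$, slide the flows from $(0,1)$ and $(1,1)$. The plug moves to rows $-1,0$, and the pair to slot $(0,1)$.
\end{enumerate}
For lower teeth, apply $\rho$. A tooth has \emph{depth} $0$ if it is closed, $1$ if it has been opened, and $2$ if its plug has also been sunk.

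An aligned domino in $J$, $K$, or $L$ is a \emph{token}. Its \emph{rank} is $0$ in rows $-1,0$, it is $1$ in rows $1,2$, and it is $2$ in rows $3,4$. We list the ranks in the form $(J|K|L)$. The \emph{standard state} for value $1$ is Figure~\ref{fig:seesaw}, with tokens $(00|00|22)$. In the standard state for value $0$, the upper tooth is closed, the lower has depth $1$, and the tokens are $(00|02|22)$.

For the initial configuration, close all gates, retile each seesaw and its loops in the standard state for its variable, and remove one domino from row $16$. A configuration is \emph{normal} if it is reachable from this one by intended moves.

\begin{lem}\label{lem:invariant}
Every normal configuration has the following properties.
\begin{enumerate}
\item At most one gate is open. If one is, it has depth $1$ and the pair is behind it.
\item Each of $J,K,L$ consists of squares and two other slots, each a token or the pair. The lower of these slots is in an odd row, and the upper in an even row.
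\item Behind an upper tooth of depth $1$, the pair can occupy only slot $(2,2)$. At depth $2$ it can also occupy slot $(2,1)$, the slots $(0,1),(0,3),\dots,(0,11)$, and the dotted slots of rows $11,12$. The five squares in columns $0,1$ are as drawn, except that those the pair has climbed past are one row lower. The same holds under $\rho$.
\item Let $d,d'$ be the depths of the teeth of a seesaw, and $t$ its number of tokens of rank $1$. Let $b=1$ if the pair is behind one of these teeth, and $b=0$ otherwise. Then
\[d+d'+t=1+b.\]
\end{enumerate}
\end{lem}

\begin{proof}
Use induction on the moves. The figures show that the indicated slots are bordered by vertical dominoes and by horizontal dominoes that are not aligned. The only squares that can be pulled are those mentioned. So the pair gets behind a gate, or back out, only by opening or closing it, and it cannot reach row $-1$ below an open gate. Squares stay in their columns, which gives the second property.

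A token keeps its rank when it moves sideways within a stack, because it moves between an odd row and the even row just above. Opening a seesaw tooth, or sinking its plug, increases both a depth and $b$ by one. Walking from behind a tooth into $J$ or $L$ decreases both $b$ and $t$ by one. All other entrances to the stacks involve rank $0$ or $2$. This proves the equation. In particular, if a tooth has depth $2$, then $t=0$, the other tooth is closed, and the pair is confined behind the first until it raises the plug.
\end{proof}

Thus a seesaw whose gate is closed has at most one open ribbon.

\begin{lem}\label{lem:switch}
Starting and ending in the passage, the pair can change a seesaw from either standard state to the other.
\end{lem}

\begin{proof}
Suppose the pair shares a stack with a token of rank $a$. It can reach the odd row of every rank at most $a$, and the even row of every rank at least $a$, within that stack. From there it can walk into a neighboring token. In the lists below, a stack with only one token contains the pair.

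First perform $(00|00|22)\to(0|00|22)\to(01|00|22)$, leaving $J$ through slot $(2,2)$, and close the upper tooth. Enter $J$ again in row $-1$, and perform
\begin{align*}
(1|00|22)&\to(01|0|22)\to(0|01|22)\to(00|1|22)\\
&\to(00|12|2)\to(00|2|12)\to(00|22|1)\to(00|22|12),
\end{align*}
leaving $L$ in row $4$. Open the lower tooth, enter $L$ in row $1$, and finish with
\[(00|22|2)\to(00|2|22)\to(0|02|22)\to(00|02|22).\]
The reverse sequence makes the opposite change.
\end{proof}

\subsection{Unintended Moves}

We now show that separating the holes achieves nothing more. A flow cannot cross a wire of its own color. If it has the same class, it joins the wire. If it has the other class, it would need a domino covering a cell that the wire already uses. Loops are barriers in the same way.

Extend a white separator straight up to the top of the box. At this line, white flows run east in rows $13,14,15$. So, if the separator is undisturbed, a white flow that ends at a hole can cross the line from right to left only in row $16$ or $17$. We call this the \emph{barrier property}.

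The \emph{free slots} of a black unit are the following, except for those currently covered by a plug:
\begin{itemize}
\item the dotted slots in rows $-1,0$ of the gate, and slot $(2,2)$ if the gate is open;
\item the two dotted rows of the passage, continued up to $J$;
\item the slots of $J,K,L$, and the four dotted slots to the right of $L$;
\item for an upper tooth of positive depth, the slots $(0,1),(0,2),\dots,(0,12)$, $(2,1)$, $(2,2)$, and the dotted slots of rows $11,12$; and likewise under $\rho$.
\end{itemize}
Each free slot is the pair, an aligned domino, or half of a square. The slots $(2,11)$ and $(4,11)$, and their images under $\rho$, are the \emph{attic slots}.

\begin{lem}\label{lem:trees}
In a normal configuration, let the pair be in a free slot of a black unit $U$.
\begin{enumerate}
\item[(i)] If it is not in an attic slot, the white tree lies in the free slots of $U$ and the chains of Table~\ref{tab}.
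\item[(ii)] If it is in an attic slot, there is no meeting. The white tree lies in the core or to the left of the white separator preceding $U$.
\item[(iii)] The black tree contains neither cell $(5,-1)$ of the gate nor cell $(9,-1)$ of the seesaw.
\end{enumerate}
\end{lem}

\begin{table}[tbp]
\centering\small
\begin{tabular}{ll}
\hline
gate or upper tooth, depth $0$ & $(3,2)\to(3,0)$\\
gate or upper tooth, depth $1$ & $(1,0)\to(3,0)\to(3,2)$;\quad $(2,1)\to(0,1)\to(0,-1)$\\
upper tooth, depth $2$ & $(2,-1)\to(0,-1)\to(0,1)$\\
lower tooth & the images of these chains under $\rho$\\
seesaw & $(-1,12)\to(-1,10)\to\dots\to(-1,0)$\\
seesaw & $(5,4)\to(5,2)$;\quad $(8,-1)\to(8,1)$\\
gate & $(4,-1)\to(4,1)$\\
open gate & $(-2,y)\to(0,y)\to(0,y-2)$ for $y=1,3,5,7$\\
\hline
\end{tabular}
\caption{The white flows entering free slots other than attic slots.}\label{tab}
\end{table}

\begin{proof}
(i) A cell has a predecessor in a given direction only if a domino on that side has its short end against the cell. Checking the borders of the free slots in Figures~\ref{fig:gate} and~\ref{fig:seesaw} gives the chains in the table. Every predecessor of a cell of these chains is again in a chain or in a free slot. The white cells of the attic slots flow to $(6,11)$ or its image under $\rho$, and neither of these cells is listed. So the chains and the white cells of the other free slots form a set closed under predecessors.

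(ii) The gate of $U$ is open, so all white gates are closed and the loops of $U$ are intact. In the upper attic, the black tree consists of attic cells, the cell $(5,9)$, and the part of the spine that flows to $(5,9)$. Nothing else can enter, because the loop surrounds the spine. A meeting cannot start in an aligned domino, since both flows would use it. So a meeting would require a cell of the white tree to share a slot with this part of the spine. The same holds for the lower attic, under $\rho$.

For the upper attic, the white tree gains only the chain
\[(14,-9)\to\dots\to(14,5)\to\dots\to(4,5)\to(4,3)\to(2,3)\to\dots\to(2,11).\]
Its other predecessors are covered by (i). It shares no slot with the part of the spine in question. In particular, it does not contain $(4,9)$.

For the lower attic, the additional chain comes east along row $14$ of the corridor and down column $-3$ of the gate. It continues along the floor of the gate and passage, and ends in the seesaw with
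\[(9,-2)\to(9,0)\to(11,0)\to(11,-2)\to\dots\to(11,-8).\]
To the right of the white separator preceding $U$, the only cells that feed this chain are those covered by (i), cells of the shaft, and the cells $(1,2),(1,4),(1,6),(1,8),(3,8),(5,8)$ of the open gate. The separator is undisturbed, by $(*)$. By the barrier property, all remaining cells of the tree lie to its left or in row $16$, which no flow enters from another row. By $(*)$ again, the lower ribbon lies to the right of the separator. So there is no meeting.

(iii) We may assume that the pair is in an odd row. In front of a closed gate, the black tree stays in the dotted part of row $-1$. Behind the gate, black flows in odd rows enter the free slots only from the seesaw's plugs, from the upper spine, or from inside the fence. The plugs are fed only from free slots, and the spine is sealed by its loop. The fenced region can be entered only through its mouth, from $(9,1)$, $(11,3)$, or $(13,3)$. Each of these cells is in a free slot or a plug. The black tree is therefore confined to the regions just named, which contain neither of the two cells.
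\end{proof}

\begin{lem}\label{lem:closed}
The normal configurations are closed under minimal meetings.
\end{lem}

\begin{proof}
If the pair is in a shaft, both trees are trivial. If it is in row $16$, both trees lie in that row, whose dominoes are aligned. In these cases there is no meeting.

Suppose the pair is in row $15$. All gates are closed, so all separators are undisturbed. Fill the pair with a domino for a moment. The flow from either of its cells runs to an end of row $15$ and back along all of row $17$. By Lemma~\ref{lem:parity}, neither tree meets row $17$. A white flow enters row $15$ just to the right of a shaft and runs east. A black flow enters just to the left of a shaft and runs west. Hence there is a gap such that all entrances to the white tree are on its left, and all entrances to the black tree are on its right. By the barrier property, outside row $15$ the white tree lies to the left of that gap's white separator, and the black tree to the right of its black separator. By $(*)$, there is no meeting.

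By symmetry, it remains to consider a free slot of a black unit. By Lemma~\ref{lem:trees}(ii), we may assume it is not an attic slot. The starting slot of the meeting is not an aligned domino, and Lemma~\ref{lem:trees}(i) leaves the following possibilities. We treat lower teeth by applying $\rho$.

\emph{Half of a square.} Both flows step to the same slot. By minimality that slot is the pair, and the meeting pulls the square.

\emph{One of the seesaw slots $(-2,2),(-2,4),\dots,(-2,12)$ or $(4,4)$.} The black cell flows into a drain. No white gate is open, so this flow leaves the box. The case cannot occur.

\emph{Slot $(4,-1)$ of the gate or $(8,-1)$ of the seesaw.} Lemma~\ref{lem:trees}(iii) excludes these.

\emph{Slot $(2,2)$ of a closed tooth.} The left flow does not leave the box, so it follows the loop or reader to $(0,0)$. The right flow steps to $(3,0)$. Either slot $(2,0)$ is the pair, or the right flow continues to $(1,0)$. In the latter case slot $(0,0)$ is common, so it is the pair. The meeting opens the tooth.

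\emph{Row $0$ of a plug at depth $1$.} The left flow follows the reversed loop or reader to $(2,2)$, and the right flow reaches $(3,2)$. This slot is common, so it is the pair. The meeting closes the tooth.

\emph{Row $1$ of a plug at depth $1$, or row $-1$ of a plug at depth $2$.} The flows leave the plug at $(0,y)$ and $(3,y)$, with $y=-1$ or $y=1$ respectively. As for a closed tooth, the pair must be slot $(0,y)$ or $(2,y)$. Up to a walk, the meeting sinks or raises the plug.
\end{proof}

\begin{thm}\label{thm:two}
Sliding Blocks is PSPACE-complete for dominoes in a box of constant height with exactly two empty cells.
\end{thm}

\begin{proof}
A move sequence can be guessed in polynomial space, so membership follows from Savitch's theorem \cite{Sav}.

Let $Z$ be the unit of $z$, and let $W$ be the next unit, that of $p_{e^*,v^*}$. The reader of $Z$ has one switch, on the upper ribbon of $W$. To reach it, the source wire must cross the white separator between $Z$ and $W$. Let the target $\tau$ be the shared domino at one such crossing.

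Suppose $e^*$ can be reversed. To change a variable whose guard is true, the pair walks to its gate, opens it, applies Lemma~\ref{lem:switch}, and closes the gate. By Lemma~\ref{lem:logic}, it can eventually open the gate of $Z$. This moves $\tau$.

Suppose $e^*$ cannot be reversed, and consider any sequence of intended moves. Whenever a gate closes, give its variable the value certified by its open ribbon; if neither ribbon is open, keep the old value. This is well defined by Lemma~\ref{lem:invariant}. When all gates are closed, every open ribbon represents a true literal. Guards are monotone in their literals, so a gate opens only when its guard is true. By Lemma~\ref{lem:logic}, the gates of $Z$ and $W$ never open, and the upper ribbon of $W$ stays closed.

We claim that neither cell of $\tau$ is in a tree of any normal configuration. If no gate is open, both flows from $\tau$ leave the box. If the gate of a black unit $U$ is open, the black flow still does. So does the white flow, unless the reader of $U$ crosses the separator through $\tau$. In that case $U$ is to the left of this separator, by $(*)$. Then $\tau$ is outside the core and to the right of the white separator preceding $U$, so Lemma~\ref{lem:trees} excludes it from the white tree. If the gate of a white unit $U$ is open, the white flow leaves the box. The black flow can be disturbed only if $U$ is to the right of $Z$, since the readers were dragged in opposite directions. The mirrored lemma then excludes $\tau$ from the black tree.

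By Lemmas~\ref{lem:normal} and~\ref{lem:closed}, every reachable configuration comes from a split of a normal one. It therefore has a domino in the position of $\tau$. So $\tau$ never moves.
\end{proof}

\begin{cor}\label{cor:ware}
The Warehouseman's Problem is PSPACE-complete under the same restrictions, whether or not the dominoes are labeled.
\end{cor}

\begin{proof}
Fix a sequence $\sigma$ that starts and ends in slot $(2,2)$ of the gate of $Z$, and changes its value as in Lemma~\ref{lem:switch}. It rearranges only the passage, seesaw, and ribbons of $Z$, and no wire meets these ribbons. Let the goal be the initial configuration with this rearrangement applied. If $e^*$ can be reversed, open the gate of $Z$, perform $\sigma$, and undo all the moves that preceded $\sigma$. Otherwise, every reachable paired configuration is normal and has the seesaw of $Z$ in its initial state.
\end{proof}

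\section{Extensions}\label{sec:ext}

\subsection{Other Numbers of Holes}

With no hole, nothing moves. With one hole, all moves are lengthwise. As in Lemma~\ref{lem:normal}, each move extends or shortens a flow to the initial hole; this is the tree description of \cite{BBGJ}. There is thus at most one reachable configuration per cell, and both problems are in P.

To obtain $k\ge2$ holes, add three rows on top of our box and $3(k-2)$ columns on its right. Fill the new corner with $k-2$ pinwheels, each made of four dominoes around an empty cell. Fill the top strip with blocks of width $2$, each having a horizontal domino below two vertical ones. Fill the right strip with blocks of height $2$, each having a vertical domino to the left of two horizontal ones.

No new domino can be the first of them to move. None points lengthwise into the old box or into a pinwheel center. A sideways move into the old box would need two adjacent holes along its top or right side, which Lemmas~\ref{lem:normal} and~\ref{lem:closed} exclude. So the answers do not change.

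\subsection{Continuous Motion}

In \cite{HD}, pieces may translate and rotate continuously. We show that this does not help in our instances, or in any instance with at most two holes. Initial and goal configurations still lie on the grid.

Call a placement \emph{straight} if all dominoes are axis-parallel. A \emph{rounding} of a straight placement replaces every lower-left corner $(x,y)$ by $(\lfloor x+s\rfloor,\lfloor y+t\rfloor)$, for fixed $s,t\in[0,1)$. Any two dominoes are separated horizontally or vertically, and rounding preserves each such relation. So a rounding is a configuration.

\begin{lem}\label{lem:round}
During a continuous motion by translations from a grid configuration, every rounding of every placement is reachable by unit moves.
\end{lem}

\begin{proof}
Suppose a configuration $G'$ is obtained from $G$ by adding $0$ or $1$ to each coordinate, and each two dominoes have a separating relation that holds in both. Then $G'$ is reachable from $G$: make the horizontal moves from right to left, and then the vertical moves from top to bottom.

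Let $R(X)$ be the rounding of $X$ with $s=t=0$. The observation connects $R(X)$ to every rounding of $X$. If $X'$ is close enough to $X$, every separating relation of $X'$ holds in $X$, and each coordinate of $R(X)-R(X')$ is $0$ or $1$. So $R(X')$ and $R(X)$ are connected too. The component of $R(X)$ is therefore constant during the motion.
\end{proof}

Call a horizontal or vertical line \emph{full} if it contains no side of a domino and its intersection with the box is covered by dominoes.

\begin{lem}\label{lem:rotate}
Let $X$ be a straight placement in a box with integer sides. A domino crossed by a full line is axis-parallel in every placement sufficiently close to $X$. If the empty area is at most $2$, every domino is crossed by a full line.
\end{lem}

\begin{proof}
Near $X$, a full line still crosses each of its dominoes through the same two opposite sides. Rotating one by $\theta$ multiplies its chord by $1/\cos\theta$. The chords already fill the line, so none of these dominoes can rotate.

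The empty length of almost every horizontal or vertical line is an integer. Let $U$ be the set of abscissas of vertical lines that are not full, and define $V$ likewise for horizontal lines. Both have measure at most $2$. Up to null sets, $U\times V$ contains the empty space $E$ and any domino $D$ crossed by no full line. Since $|U|,|V|\le|E|\le 2$, such a domino forces $|U|=|V|=2$ and $U\times V=D\cup E$. Say $D$ is horizontal. Then $U$ is its projection, so almost every horizontal line through $D$ meets $E$ in a null set. Almost all of these lines are full, a contradiction.
\end{proof}

\begin{thm}\label{thm:all}
There is a constant $h$ such that, for every fixed $k\ge2$, Sliding Blocks and the Warehouseman's Problem are PSPACE-complete for dominoes in a box of height $h$ with exactly $k$ empty cells. With at most one empty cell, both are in P for boxes of any height.

If continuous translations and rotations are allowed, the problems remain in P for $k\le1$, PSPACE-complete for $k=2$, and PSPACE-hard for every $k\ge2$.
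\end{thm}

\begin{proof}
The first paragraph follows from Theorem~\ref{thm:two}, Corollary~\ref{cor:ware}, and the preceding subsection.

Suppose $k\le2$. Straight placements form a closed set, and by Lemma~\ref{lem:rotate} also an open one. So no rotation occurs. By Lemma~\ref{lem:round}, a grid configuration reachable continuously is reachable by unit moves. Also, a domino displaced in some placement is displaced in one of its roundings. Thus the two models give the same answers.

Now take one of our instances with $k>2$, and a motion that is straight up to some time. By Lemma~\ref{lem:round}, the added dominoes have not moved. Each is crossed by a full line, in the first or third of its three rows or columns. By Lemma~\ref{lem:rotate}, each old domino is crossed by a line that is full in the old box. This line misses the pinwheels, so it is full in the new box. The motion therefore stays straight for a while longer. Hence it is always straight, and Lemma~\ref{lem:round} applies as before.
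\end{proof}

\section{Conclusion}

Hearn and Demaine found the smallest pieces for which sliding-block puzzles are hard. For those pieces, we have found the least amount of empty space: two cells, even in a box of constant height. Two questions remain open.

\begin{enumerate}
\item \textbf{Least height.} Our constant depends on the bandwidth bound of \cite{Z} and on the spacing in Lemma~\ref{lem:layout}. We have not computed it. What is the least height at which sliding dominoes is hard, with two holes or with arbitrarily many?
\item \textbf{Longer bars.} How many empty cells are needed for hardness when every piece is a $1\times m$ bar, for fixed $m\ge3$? Here a sideways move requires $m$ adjacent holes.
\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{BBGJ} J. Bouttier, M. Bowick, E. Guitter, and M. Jeng. Vacancy localization in the square dimer model. \emph{Physical Review E} 76, 041140, 2007. arXiv:0706.1016.
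\bibitem{B} J. Brunner, L. Chung, E. D. Demaine, D. Hendrickson, A. Hesterberg, A. Suhl, and A. Zeff. $1\times1$ Rush Hour with fixed blocks is PSPACE-complete. In \emph{Fun with Algorithms}, LIPIcs 157, 7:1--7:14, 2020. arXiv:2003.09914.
\bibitem{DO} M. De Biasi and T. Ophelders. Subway Shuffle is PSPACE-complete. Manuscript, 2015.
\bibitem{HD} R. A. Hearn and E. D. Demaine. PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation. \emph{Theoretical Computer Science} 343, 72--96, 2005. arXiv:cs/0205005.
\bibitem{HSS} J. E. Hopcroft, J. T. Schwartz, and M. Sharir. On the complexity of motion planning for multiple independent objects: PSPACE-hardness of the ``Warehouseman's Problem.'' \emph{International Journal of Robotics Research} 3(4), 76--88, 1984.
\bibitem{KPW} R. W. Kenyon, J. G. Propp, and D. B. Wilson. Trees and matchings. \emph{Electronic Journal of Combinatorics} 7, R25, 2000.
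\bibitem{PST} I. Pak, A. Sheffer, and M. Tassy. Fast domino tileability. \emph{Discrete \& Computational Geometry} 56, 377--394, 2016. arXiv:1507.00770.
\bibitem{Sav} W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. \emph{Journal of Computer and System Sciences} 4, 177--192, 1970.
\bibitem{Sa} J. B. Saxe. Dynamic-programming algorithms for recognizing small-bandwidth graphs in polynomial time. \emph{SIAM Journal on Algebraic and Discrete Methods} 1, 363--369, 1980.
\bibitem{Te} H. N. V. Temperley. Enumeration of graphs on a large periodic lattice. In \emph{Combinatorics}, London Mathematical Society Lecture Note Series 13, 1974.
\bibitem{Th} W. P. Thurston. Conway's tiling groups. \emph{American Mathematical Monthly} 97, 757--773, 1990.
\bibitem{TC} J. Tromp and R. Cilibrasi. Limits of Rush Hour Logic complexity. arXiv:cs/0502068, 2005.
\bibitem{Z} T. C. van der Zanden. Parameterized complexity of graph constraint logic. In \emph{IPEC}, 2015. arXiv:1509.02683.
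\end{thebibliography}

\end{document}
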